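\documentclass{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{problem}{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{introdefinition}{Definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cmcone}{\mbox{CMC-$1$}}

\title[Embedded maxfaces with prescribed topology]{Embedded maximal surfaces in Minkowski 3-space\\ with prescribed genus and number of ends\\ and their counterparts in de Sitter 3-space}
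\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Complete maxfaces in Minkowski $3$-space that have two ends and are embedded outside a compact set have been known only in genus zero and one. We construct them in every genus, by minimizing the area of a quadratic differential. We then determine all topological types of orientable complete embedded maxfaces: apart from the plane, genus $g$ with $n$ ends occurs exactly when $n\ge2$ and $(g,n)\ne(0,3)$. We also construct complete embedded \cmcone{} faces in de Sitter $3$-space for all $g\ge0$ and $n\ge2$.
\end{abstract}
\maketitle

\section*{Introduction}

A complete spacelike maximal surface in the Minkowski $3$-space $\R^3_1$ is a plane, so a global theory has to admit singular points. Umehara and Yamada \cite{UY} introduced for this purpose the class of \emph{maxfaces}, which may have singular points but have no branch points. The corresponding surfaces of mean curvature one in de Sitter $3$-space $S^3_1$ are the \emph{\cmcone{} faces} of Fujimori \cite{F}. All surfaces in this paper are defined on connected Riemann surfaces, and so are orientable.

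\begin{introdefinition}[\cite{UY,FRUYY}]
A maxface or a \cmcone{} face is \emph{complete} if its induced metric agrees with a complete Riemannian metric outside a compact subset of the domain. A complete one is \emph{embedded} (in the wider sense) if it is an embedding outside a compact subset of the ambient space. It has \emph{type $(g,n)$} if it has genus $g$ and $n$ ends.
\end{introdefinition}

By a theorem of Schoen \cite{S}, a complete minimal surface in $\R^3$ of finite total curvature with exactly two ends, both embedded, is a catenoid. Kim and Yang \cite{KY} showed that the Lorentzian analogue fails, by finding an embedded maxface of type $(1,2)$. Fujimori, Rossman, Umehara, Yamada and Yang \cite{FRUYY} then constructed complete maxfaces and \cmcone{} faces with two ends and any positive genus, but these are embedded only in genus one. They asked, in both spaces, for embedded examples of higher genus and for examples of positive genus with more ends \cite[Problems 1 and 2]{FRUYY}. The closest results are the following.
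\begin{itemize}
\item Fujimori, Gaber Mohamed and Pember \cite{FGP} found maxfaces of genus one with three embedded ends, and further two-ended maxfaces of odd genus, whose ends are embedded when the genus is one. They also studied the corresponding \cmcone{} faces.
\item Chen, Dhochak, Kumar and Mohanty \cite{CDKM} adapted the node-opening method of Traizet \cite{T} to maxfaces. Their embedded examples include the types $(g,3)$ for $g\ge2$ and $(2(n-2)^2,n)$ for $n\ge4$, which answers both questions in $\R^3_1$. With two ends, however, their balancing condition allows only genus zero.
\item In $S^3_1$, Fujimori and Rossman \cite{FR} gave numerical evidence for embedded examples of type $(g,2)$ with $g\le20$.
\end{itemize}

We first show that the restriction to genus one in \cite{FRUYY} can be removed.

\begin{introtheorem}\label{thm:two}
For every $g\ge1$ there is a complete embedded maxface $f_g$ of genus $g$ with exactly two ends. Both ends are catenoidal.
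\end{introtheorem}

This is one case of a complete list of the possible types.

\begin{introtheorem}\label{thm:all}
Let $g\ge0$ and $n\ge1$. A complete embedded maxface of type $(g,n)$ exists if and only if either $(g,n)=(0,1)$, or
\[
n\ge2\qquad\text{and}\qquad (g,n)\ne(0,3).
\]
\end{introtheorem}

The new content of Theorem~\ref{thm:all} is existence. The obstructions are elementary, and genus zero maxfaces with three embedded ends were classified by Imaizumi and Kato \cite{IK}. In de Sitter space we prove the following, which answers both questions of \cite{FRUYY} there.

\begin{introtheorem}\label{thm:cmc}
For every $g\ge0$ and $n\ge2$ there is a complete embedded \cmcone{} face of type $(g,n)$ in $S^3_1$.
\end{introtheorem}

Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}. The Weierstrass data are hyperelliptic and of Schwarz--Christoffel type, as in the work of Weber and Wolf \cite{WW} and its adaptation to maxfaces with an Enneper end \cite{BBK}. Those papers solve the period problem by induction on the genus. Here the period conditions appear as the Euler--Lagrange equations of an extremal problem.

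Theorems~\ref{thm:all} and \ref{thm:cmc} are proved in Sections~\ref{sec:all} and \ref{sec:cmc}, using data constructed in Section~\ref{sec:nodes}. This part follows the node-opening idea of \cite{T,CDKM}, written in terms of spinors (cf.\ \cite{KS}). We attach all additional ends to one sheet instead of stacking sheets, which makes the number of ends independent of the genus. Gluing constructions for \cmcone{} surfaces in hyperbolic space were given in \cite{PP,T2}.

The surfaces of Theorem~\ref{thm:cmc} are not obtained by deforming the $f_g$, and we do not decide whether $f_g$ admits such a deformation. One range of types in $S^3_1$ is also left open.

\begin{problem}
Is there a complete embedded \cmcone{} face of positive genus with a single end?
\end{problem}

\section{Preliminaries}\label{sec:prelim}

Let $\overline M$ be a compact Riemann surface and $M=\overline M\setminus\{p_1,\dots,p_n\}$. By \emph{Weierstrass data} on $M$ we mean a triple $(\omega_1,\theta,\omega_2)$ of meromorphic $1$-forms on $\overline M$ such that
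\begin{itemize}
\item $\omega_1\omega_2=\theta^2$,
\item $\omega_1$ and $\omega_2$ are holomorphic and have no common zero on $M$,
\item at each end $p_j$, at least one of $\omega_1,\omega_2$ has a pole.
\end{itemize}
The \emph{Gauss map} is $G=\theta/\omega_1=\omega_2/\theta$. In the notation of \cite{FRUYY} the triple is $(\eta,G\eta,G^2\eta)$. We write points of $\R^3_1$ as $(x_0,Y)\in\R\times\C$, with metric $-dx_0^2+|dY|^2$.

\begin{fact}[{\cite{UY,UY2}; see \cite[Facts 1.1 and 1.2]{FRUYY}}]\label{fact:max}
Let $(\omega_1,\theta,\omega_2)$ be Weierstrass data with $|G(p_j)|\ne1$ for all $j$. If
\begin{equation}\label{eq:rep}
dx_0=-2\Re\theta,\qquad dY=\overline{\omega}_1+\omega_2
\end{equation}
have single-valued solutions on $M$, then $f=(x_0,Y)$ is a complete maxface. Every complete maxface is of this form.
\end{fact}

Since $|G(p)|\neq1$ at an end $p$, the real and imaginary parts of the leading Laurent coefficient of $\partial f$ span a spacelike plane $\Pi_p$. It is horizontal exactly when $G(p)\in\{0,\infty\}$. The next lemma is standard (cf.\ \cite[Section 4]{UY}).

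\begin{lemma}\label{lem:ends}
A complete maxface is proper, and the following hold.
\begin{enumerate}
\item Suppose $G(p)\in\{0,\infty\}$. Then the end $p$ is embedded if and only if one of $\omega_1,\omega_2$ has a double pole at $p$ and the other is holomorphic there. In this case the end is a graph
\begin{equation}\label{eq:graph}
x_0=2\rho\log|Y|+\beta+o(1)\qquad(|Y|\to\infty),
\end{equation}
where $\rho=\Res_p\theta$ and $\beta$ are real.
\item If the maxface is embedded, all the planes $\Pi_p$ coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
After an isometry, $G(p)=\infty$. If $\omega_2$ has a pole of order $d$, then $\theta$ and $\omega_1$ have poles of order at most $d-1$ and $d-2$. Since $Y$ is single-valued, $d\ge2$. Hence near $p$ the map $Y$ is a $(d-1)$-fold covering of the exterior of a disc, and the end is proper. If $d=2$, integration gives \eqref{eq:graph}. If $d\ge3$, let $T$ generate the deck group. The function $x_0\circ T-x_0$ has sum zero on every orbit, so it vanishes somewhere over every large circle. Thus the end is not embedded.

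For (2), note that in any position an embedded end has $Y=\overline{(a/\zeta)}+b/\zeta+O(\log|\zeta|)$ with $|a|\ne|b|$, where $\zeta$ is a local coordinate. So it is a graph over the exterior of a disc in the $Y$-plane, within $O(\log|Y|)$ of $\Pi_p$. If two ends have different planes, the difference of their heights changes sign on every large circle.
\end{proof}

The end \eqref{eq:graph} is \emph{catenoidal} if $\rho\ne0$. Two such graphs are disjoint near infinity when their pairs $(\rho,\beta)$ differ.

We identify $S^3_1$ with the set of Hermitian $2\times2$ matrices of determinant $-1$.

\begin{fact}[{\cite{F,UY2}; see \cite[Proposition 4.2 and Fact 4.6]{FRUYY}}]\label{fact:cmc}
Let $(\omega_1,\theta,\omega_2)$ be Weierstrass data with $G$ non-constant. Suppose that $f\colon M\to S^3_1$ satisfies
\begin{equation}\label{eq:ode}
df=\Psi f+f\Psi^*,\qquad
\Psi=\begin{pmatrix}\theta&-\omega_2\\ \omega_1&-\theta\end{pmatrix},
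\end{equation}
and is an immersion outside a compact set. Then $f$ is a complete \cmcone{} face with Hopf differential $Q=\omega_1\,dG$.
\end{fact}

To match this with the cited statements, note that on the universal cover the solutions of \eqref{eq:ode} are the maps $F\operatorname{diag}(1,-1)F^*$ with $dF=\Psi F$ and $\det F=1$. The induced metric is conformal, and it is non-zero wherever $f$ is an immersion, because $S^3_1$ has no totally null tangent plane. Weak completeness follows from the poles at the ends.

We shall solve period problems with the following form of Brouwer's theorem.

\begin{lemma}\label{lem:brouwer}
Let $\mathcal F_0$ be a smooth map between Euclidean spaces that vanishes and is a submersion at $x_*$. Let $\mathcal F_t$ be continuous maps that converge to $\mathcal F_0$ uniformly near $x_*$ as $t\downarrow0$. Then for small $t$ the map $\mathcal F_t$ has a zero $x_t$, with $x_t\to x_*$.
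\end{lemma}

\begin{proof}
Restrict to a slice through $x_*$ on which $\mathcal F_0$ is a coordinate. In this coordinate, $x\mapsto x-\mathcal F_t(x)$ maps any given small closed ball about $0$ into itself once $t$ is small.
\end{proof}

\section{Maxfaces with two ends}\label{sec:two}

We prove Theorem~\ref{thm:two} in three steps.
\begin{itemize}
\item We minimize the area of a quadratic differential $q\,du^2$ on a cylinder (Section~\ref{sub:extremal}).
\item We express minimality in terms of the Cauchy transform $C$ of $|q|$ (Section~\ref{sub:variation}).
\item We show that $C/\sqrt q$ is the horizontal part of a maxface (Sections~\ref{sub:period} and \ref{sub:data}).
\end{itemize}

\subsection{An extremal problem}\label{sub:extremal}
Let $Z=\C/2\pi\Z$ with coordinate $u$. We compactify $Z$ to the Riemann sphere by $z=e^{iu}$, adding the points $u=\pm i\infty$. Fix $g\ge1$. Let $\mathcal Q_g$ be the set of rational functions $q$ of $e^{iu}$ such that
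\begin{enumerate}
\item[(i)] $q(\bar u)=\overline{q(u)}$,
\item[(ii)] $e^{|\Im u|}|q(u)|\to1$ as $\Im u\to\pm\infty$,
\item[(iii)] $q$ has odd order at no more than $2g$ points of $Z$, and these points are real,
\item[(iv)] $A(q):=\int_Z|q|<\infty$, that is, all poles of $q$ are simple.
\end{enumerate}
Integrals over $Z$ are taken with respect to Euclidean area. The set $\mathcal Q_g$ contains $1/(2\sin u)$. By (ii), $q$ has simple zeros at $\pm i\infty$, so the number of points of odd order in $Z$ is even.

\begin{lemma}
The area $A$ attains its minimum on $\mathcal Q_g$.
\end{lemma}

\begin{proof}
Given $q\in\mathcal Q_g$, list the $z$-coordinates of its points of odd order in $Z$. Complete the list to $z_1,\dots,z_{2g}$ by pairs of equal points of the unit circle. Then
\[
q=\frac{zP(z)^2}{(z-z_1)\cdots(z-z_{2g})},
\]
where $P$ is a polynomial of degree $g-1$ whose constant and leading coefficients have modulus one. On $1/2<|z|<2$ we have $|q|\ge 3^{-2g}|P|^2/2$. So along a minimizing sequence the polynomials $P$ are bounded, and we may assume that $P$ and the $z_j$ converge. The limit satisfies (i)--(iii). By Fatou's lemma it satisfies (iv) and is a minimizer.
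\end{proof}

From now on $q$ is a minimizer and $A=A(q)$.

\subsection{The first variation}\label{sub:variation}
Integrating in the variable $v$, set
\begin{equation}\label{eq:C}
C(u)=\frac1{2\pi}\int_Z|q(v)|\cot\frac{u-v}2 .
\end{equation}
The kernel differs from $1/(\pi(u-v))$ by a function holomorphic near the diagonal, and $|q|$ is locally Lipschitz away from the poles of $q$. The usual properties of the Cauchy transform therefore give the following.
\begin{enumerate}
\item[(a)] Away from the poles of $q$, the function $C$ is continuously differentiable, $C_{\bar u}=|q|$, and $C(\bar u)=\overline{C(u)}$. At a zero of $q$, the derivative $C_u$ is obtained by differentiating under the integral sign, the resulting integral being absolutely convergent.
\item[(b)] $C\to\mp iA/(2\pi)$ as $\Im u\to\pm\infty$.
\item[(c)] At a pole $c$ of $q$ we have $C=O(\log|u-c|)$. As $r\to0$, the mean of $C$ over $|u-c|=r$ tends to the principal value of \eqref{eq:C} at $u=c$. This is a real number, which we denote by $C[c]$.
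\end{enumerate}
For (c), recall that the mean of $1/(u-v)$ over the circle is $1/(c-v)$ when $v$ is outside and $0$ when $v$ is inside.

\begin{lemma}\label{lem:var}
The minimizer has the following properties.
\begin{enumerate}
\item $C(c)=0$ at each zero $c\in Z$ of $q$, and $C_u(c)=0$ if its order is at least $3$.
\item $C[c]=0$ at each pole $c$ of $q$.
\item If $q$ has fewer than $2g$ points of odd order in $Z$, then $C(c)=0$ at each real $c$ that is neither a zero nor a pole.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we give a family $q_\epsilon\in\mathcal Q_g$, for small real $\epsilon$ of both signs, with $q_0=q$. We compute $\dot A=(d/d\epsilon)|_{\epsilon=0}A(q_\epsilon)$, which must vanish.

(1) Let $K(v)=\cot\frac{c-v}2$. If the order is at least $3$, we also allow $K(v)=\partial_c\cot\frac{c-v}2$. For $\lambda\in\C$ put
\[
\psi(v)=\lambda K(v)+\overline{\lambda K(\bar v)},\qquad
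q_\epsilon=\frac{(1+\epsilon\psi)^2}{|1+\epsilon\psi(i\infty)|^2}\,q .
\]
The parities of all orders are unchanged and the poles of $q_\epsilon$ are simple, so $q_\epsilon\in\mathcal Q_g$. The value $\psi(i\infty)$ is $2i\Re\lambda$ or $0$, so the denominator is $1+O(\epsilon^2)$. Hence $\dot A=4\Re\bigl(\lambda\int_Z|q|K\bigr)$. Since $\lambda$ is arbitrary, $\int_Z|q|K=0$.

(2) The pole $c$ is real by (iii). We move it by setting
\[
q_\epsilon(v)=q(v)\,\sin\tfrac{v-c}2\big/\sin\tfrac{v-c-\epsilon}2 .
\]
Then $|q_\epsilon|=h(v)/|\sin\frac{v-c-\epsilon}2|$, with $h$ smooth near $c$. Split the integral with a cut-off function supported near $c$. Away from $c$, differentiate under the integral sign. Near $c$, translate $v$ by $\epsilon$, differentiate the smooth factor, and integrate by parts outside $|v-c|=r$. The boundary term is $O(r)$, because $|\sin(v/2)|$ is even. The result is
\[
\dot A=\tfrac12\,\mathrm{p.v.}\!\int_Z|q|\Re\cot\tfrac{v-c}2=-\pi C[c].
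\]

(3) There is room for two more points of odd order, so we may take
\[
q_\epsilon(v)=q(v)\,\sin\tfrac{v-c-\epsilon}2\big/\sin\tfrac{v-c}2
=q(v)\bigl(\cos\tfrac\epsilon2+\sin\tfrac\epsilon2\cot\tfrac{c-v}2\bigr).
\]
Dominated convergence gives $\dot A=\pi C(c)$.
\end{proof}

\subsection{The period problem}\label{sub:period}
Let $\overline M$ be the compact Riemann surface of $y^2=q$. It has one point $p_\pm$ over each of $\pm i\infty$. Put $M=\overline M\setminus\{p_+,p_-\}$ and
\begin{equation}\label{eq:YH}
Y=\frac Cy,\qquad H=yY_u=C_u-\frac{q'}{2q}\,C,\qquad \kappa=\sqrt{\frac A{4\pi}} .
\end{equation}
Away from the zeros and poles of $q$, the function $Y$ is single-valued on $M$ and $Y_{\bar u}=|q|/y=\bar y$. Thus $Y$ is harmonic there, and $H$ is a holomorphic function of $u$.

\begin{proposition}\label{prop:H}
We have $H\equiv-\kappa^2$. The zeros and poles of $q$ in $Z$ are all simple, and their total number is $2g$.
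\end{proposition}

\begin{proof}
We first show that every singularity of $H$ on the sphere is removable.

Let $c\in Z$ be a zero of order $\mu$. By (a) and Lemma~\ref{lem:var}(1), $C=C_u(c)(u-c)+o(|u-c|)$. Hence $H$ extends over $c$, with
\begin{equation}\label{eq:Hc}
H(c)=\Bigl(1-\frac\mu2\Bigr)C_u(c).
\end{equation}

Let $c$ be a pole, and write $u=c+\zeta^2$ and $y=y_0\zeta^{-1}(1+O(\zeta^2))$. By (c), $Y$ is bounded, so it is harmonic across $\zeta=0$. It is odd in $\zeta$, so $Y=\alpha\zeta+\beta\bar\zeta+O(|\zeta|^3)$. Then
\[
C=y_0\alpha+y_0\beta\,\frac{|u-c|}{u-c}+O(|u-c|),
\]
and therefore $C[c]=y_0\alpha$. By Lemma~\ref{lem:var}(2), $\alpha=0$. Thus $Y_\zeta=O(\zeta^2)$, and $H=yY_\zeta/(2\zeta)$ is bounded.

At $p_+$ use the coordinate $\zeta=e^{iu/2}$, in which $y$ has a simple zero. By (b), $\zeta Y$ has a limit $\alpha\ne0$. Since $Y$ is harmonic and odd, $Y-\alpha/\zeta$ is harmonic across $\zeta=0$. Hence $Y_u=-\frac i2Y(1+o(1))$, and
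\[
H\longrightarrow-\frac i2\cdot\frac{-iA}{2\pi}=-\kappa^2 .
\]
The same holds at $p_-$, because $H(\bar u)=\overline{H(u)}$. So $H\equiv-\kappa^2$.

At a zero of order $\mu\ge2$, formula \eqref{eq:Hc} and Lemma~\ref{lem:var}(1) would give $H(c)=0$. Hence all zeros are simple. Suppose finally that there are fewer than $2g$ zeros and poles. By Lemma~\ref{lem:var}(3), $C$ vanishes on an interval of the real axis, and there
\[
0=C_u+C_{\bar u}=H+|q|=|q|-\kappa^2 .
\]
Since $q$ is real on this interval, it is constant. This contradicts (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}\label{sub:data}
By Proposition~\ref{prop:H}, the double cover $\overline M$ has $2g+2$ branch points, so its genus is $g$. Set
\[
\omega_1=y\,du,\qquad \theta=i\kappa\,du,\qquad \omega_2=-\kappa^2\frac{du}y .
\]
The orders at the branch points are as follows, and there are no other zeros or poles.
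\[
\begin{array}{|c||c|c|c|}\hline
&p_\pm&\text{zeros of $q$ in $Z$}&\text{poles of }q\\ \hline\hline
\omega_1&0&2&0\\ \hline
\theta&-1&1&1\\ \hline
\omega_2&-2&0&2\\ \hline
\end{array}
\]
So these are Weierstrass data on $M$, with $G(p_\pm)=\infty$. By Proposition~\ref{prop:H}, the function $Y$ in \eqref{eq:YH} satisfies $dY=\overline\omega_1+\omega_2$, and in particular it extends smoothly to $M$. The function $x_0=2\kappa\Im u$ is single-valued and satisfies $dx_0=-2\Re\theta$. By Fact~\ref{fact:max}, $f_g=(x_0,Y)$ is a complete maxface. By Lemma~\ref{lem:ends}, its ends are graphs \eqref{eq:graph} with $\rho=2\kappa$ and $\rho=-2\kappa$. Hence $f_g$ is embedded. \qed

\section{Weierstrass data on two spheres joined by necks}\label{sec:nodes}

\subsection{The Riemann surface}
Fix $k\ge1$ and $m\ge0$. Our parameters are
\[
x=(a_j,b_j,r_j;\,c_l,\sigma_l,\alpha_l)\in\C^{3k}\times\C^{3m}\qquad(1\le j\le k,\ 1\le l\le m).
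\]
They vary in a small compact neighborhood of a point at which $r_j=1$, $\sigma_l\ne0$, the $k+m$ points $a_j,c_l$ are distinct, and the $b_j$ are distinct. There is one more parameter $t>0$, which is small, and we put $t_j=tr_j$. All $O$-estimates are uniform in $x$.

Take two Riemann spheres, with coordinates $z$ and $w$. Fix $\delta>0$ so that the discs of radius $2\delta$ about the $a_j$ and $c_l$ are disjoint, and likewise those about the $b_j$. Fix $o<0$ so that these discs lie in $|z|<|o|$ and $|w|<|o|$. Let
\[
\Omega^+=\{|z-a_j|\ge|t_j|\text{ for all }j\},\qquad
\Omega^-=\{|w-b_j|\ge|t_j|\text{ for all }j\},
\]
including the points $\infty^\pm$ at infinity. Glue the $j$-th boundary circles by
\begin{equation}\label{eq:glue}
(z-a_j)(w-b_j)=-t_j^2 .
\end{equation}
This gives a compact Riemann surface $\overline M$ of genus $k-1$. Let
\[
M=\overline M\setminus\{\infty^+,\infty^-,c_1,\dots,c_m\},
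\]
where the $c_l$ lie in $\Omega^+$. The base points $o^+$ and $o^-$ are $z=o$ and $w=o$.

\subsection{The Weierstrass data}
A \emph{spinor} is a pair $(\phi,\psi)$ of functions, meromorphic near $\Omega^+$ and $\Omega^-$ respectively, such that
\[
\phi(z)=\frac{t_j}{z-a_j}\,\psi(w)
\]
near the $j$-th circle, under \eqref{eq:glue}. There $dw=t_j^2(z-a_j)^{-2}dz$. So the product of two spinors, $\phi\tilde\phi\,dz=\psi\tilde\psi\,dw$, is a meromorphic $1$-form on $\overline M$. Put
\[
\vartheta^+=\sum_j\frac{r_j}{z-a_j}+\sum_l\frac{\sigma_l}{z-c_l},\qquad
\vartheta^-=\sum_j\frac{r_j}{w-b_j},
\]
and $e^+=\sum_j|z-a_j|^{-1}$, $e^-=\sum_j|w-b_j|^{-1}$. Note that $te^\pm=O(1)$ on $\Omega^\pm$.

\begin{lemma}\label{lem:spinor}
For small $t$ there are spinors $s_1=(\phi_1,\psi_1)$ and $s_2=(\phi_2,\psi_2)$, depending continuously on $x$, such that on $\Omega^\pm$
\begin{alignat*}{2}
\phi_1&=1+t^2\sum_l\frac{\alpha_l}{z-c_l}+O(t^2e^+),\qquad&
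\psi_1&=-t\vartheta^-+O(t^3e^-),\\
\phi_2&=t\vartheta^++O(t^3e^+),&
\psi_2&=1+O(t^2e^-).
\end{alignat*}
The error terms are holomorphic. If $x$ is real, the four functions are real on the real axes.
\end{lemma}

\begin{proof}
For bounded holomorphic functions $\xi_j$ on $|z-a_j|<\delta$ and $\chi_j$ on $|w-b_j|<\delta$, put
\[
\chi_j^\sharp(z)=\frac{t_j}{z-a_j}\,\chi_j\Bigl(b_j-\frac{t_j^2}{z-a_j}\Bigr),\qquad
\xi_j^\sharp(w)=\frac{-t_j}{w-b_j}\,\xi_j\Bigl(a_j-\frac{t_j^2}{w-b_j}\Bigr).
\]
These are holomorphic near $\Omega^+$ and $\Omega^-$. Given $\phi_0$ and $\psi_0$, consider the linear system
\[
\xi_j=\phi_0+\sum_{i\ne j}\chi_i^\sharp,\qquad
\chi_j=\psi_0+\sum_{i\ne j}\xi_i^\sharp\qquad(1\le j\le k).
\]
The sums define an operator of norm $O(t)$ for the supremum norm. So there is a unique solution, which is continuous in $x$ and is real for real data. Set $\phi=\phi_0+\sum_i\chi_i^\sharp$ and $\psi=\psi_0+\sum_i\xi_i^\sharp$. Near the $j$-th circle, $\phi=\xi_j+\chi_j^\sharp$ and $\psi=\chi_j+\xi_j^\sharp$. Hence $(\phi,\psi)$ is a spinor.

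For $s_1$ take $\phi_0=1+t^2\sum_l\alpha_l/(z-c_l)$ and $\psi_0=0$. Then $\chi_j=O(t)$ and $\xi_j=1+O(t^2)$. For $s_2$ take $\phi_0=t\sum_l\sigma_l/(z-c_l)$ and $\psi_0=1$. Then $\xi_j=O(t)$ and $\chi_j=1+O(t^2)$. The estimates follow.
\end{proof}

We set
\begin{equation}\label{eq:data}
\omega_1=s_1^2,\qquad\theta=s_1s_2,\qquad\omega_2=s_2^2 .
\end{equation}
On $\Omega^-$ we have $\psi_2=1+O(t)$. On $\Omega^+$ we have $\phi_1=1+O(t)$ outside the discs $|z-c_l|\le t$, and $\phi_2\ne0$ inside them. So $\omega_1$ and $\omega_2$ have no common zero. At each of the $m+2$ ends the larger of their pole orders is two. Thus \eqref{eq:data} are Weierstrass data on $M$. Moreover $G(\infty^+)=0$ and $G(\infty^-)=\infty$, and $G(c_l)=\infty$ if $\alpha_l=0$.

\subsection{The periods}
Let $\gamma_j$ and $\gamma_l'$ be the positively oriented circles of radius $\delta$ about $a_j$ and $c_l$. Then $\gamma_j$ is homologous to the negatively oriented circle of radius $\delta$ about $b_j$. Write $\vartheta^\pm[p]$ for the constant term of the Laurent series of $\vartheta^\pm$ at $p$. Lemma~\ref{lem:spinor} and the residue theorem give
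\begin{equation}\label{eq:A}
\begin{aligned}
\oint_{\gamma_j}\theta&=2\pi i\,t r_j+O(t^3),&
\oint_{\gamma'_l}\theta&=2\pi i\,t\sigma_l+O(t^3),\\
\oint_{\gamma_j}\omega_1&=-4\pi i\,t^2r_j\vartheta^-[b_j]+O(t^4),&
\oint_{\gamma'_l}\omega_1&=4\pi i\,t^2\alpha_l+O(t^4),\\
\oint_{\gamma_j}\omega_2&=4\pi i\,t^2r_j\vartheta^+[a_j]+O(t^4),&
\oint_{\gamma'_l}\omega_2&=4\pi i\,t^2\sigma_l\vartheta^+[c_l]+O(t^4).
\end{aligned}
\end{equation}

Let $q_j$ be the point $z=a_j+t_j$, which is also $w=b_j-t_j$. Let $\Gamma_j^+$ go from $o^+$ to $a_j+\delta$ outside the $\delta$-discs, and then straight to $q_j$. Let $\Gamma_j^-$ go in the same way from $o^-$ through $b_j-\delta$ to $q_j$. We choose these paths continuously in $x$. On the straight part of $\Gamma_j^+$, with $\zeta=z-a_j$,
\[
\omega_1=\bigl(1+O(t^2/|\zeta|)\bigr)d\zeta,\quad
\theta=\bigl(t_j/\zeta+O(t)\bigr)d\zeta,\quad
\omega_2=O(t^2/|\zeta|^2)\,d\zeta .
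\]
On $\Gamma_j^-$ the same holds with $\zeta=w-b_j$, with $\omega_1$ and $\omega_2$ exchanged, and with $-t_j$ in place of $t_j$. Therefore
\begin{equation}\label{eq:B}
\begin{gathered}
\int_{\Gamma_j^+}(\overline\omega_1+\omega_2)=\bar a_j-o+O(t),\qquad
\int_{\Gamma_j^-}(\overline\omega_1+\omega_2)=b_j-o+O(t),\\
\int_{\Gamma_j^\pm}\theta=\pm t_j\log t+O(t),\qquad
\int_{\Gamma_j^\pm}|\theta|=O(t\log t),\qquad
\int_{\Gamma_j^\pm}\bigl(|\omega_1|+|\omega_2|\bigr)=O(1).
\end{gathered}
\end{equation}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

\subsection{The excluded types}
Let $f$ be a complete embedded maxface of type $(g,n)$. By Lemma~\ref{lem:ends} we may assume that all ends are horizontal. At each end, exactly one of $\omega_1,\omega_2$ has a pole. This pole is double, and has no residue by \eqref{eq:rep}. The poles of $\theta$ are at most simple.

If $\theta\equiv0$, one of $\omega_1,\omega_2$ vanishes identically, and the other has $n$ double poles and no zero. Then $2g-2=-2n$, so $(g,n)=(0,1)$.

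If $n=1$, the residue theorem shows that $\theta$ is holomorphic. Then $x_0$ is harmonic on $\overline M$, so $\theta\equiv0$ and $g=0$.

Suppose $(g,n)=(0,3)$. Both $\omega_1$ and $\omega_2$ are non-zero and so have poles. One of them, say $\omega_1$, has just one pole. Then $\omega_1=dz$ for a coordinate $z$ on the sphere. At the other two ends $c_1,c_2$ the form $\omega_2=\theta^2/dz$ has double poles. Hence
\[
\theta=\Bigl(\frac{\rho_1}{z-c_1}+\frac{\rho_2}{z-c_2}\Bigr)dz,\qquad\rho_1\rho_2\neq0 .
\]
But then $\Res_{c_1}\omega_2=2\rho_1\rho_2/(c_1-c_2)\ne0$, a contradiction.

This proves necessity. The plane, the Lorentzian catenoid and Theorem~\ref{thm:two} give existence for $n\le2$. It remains to realize the types $(k-1,m+2)$ with $k,m\ge1$ and $(k,m)\ne(1,1)$.

\subsection{Balanced configurations}
For distinct points $a_1,\dots,a_k,c_1,\dots,c_m\in\C$ with $c_1=0$, and numbers $\sigma_l$, put
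\begin{alignat*}{2}
F_j&=\sum_{i\ne j}\frac2{a_j-a_i}+\sum_l\frac{\sigma_l}{a_j-c_l}&\qquad&(1\le j\le k),\\
F'_l&=\sum_j\frac1{c_l-a_j}+\sum_{i\ne l}\frac{\sigma_i}{c_l-c_i}&&(2\le l\le m).
\end{alignat*}
Adding the terms in pairs gives the identity
\begin{equation}\label{eq:sum}
\sum_ja_jF_j+\sum_{l\ge2}\sigma_lc_lF'_l=k(k-1)+k\sum_l\sigma_l+\sum_{i<l}\sigma_i\sigma_l .
\end{equation}

\begin{definition}
A configuration $(a,c,\sigma)$ is \emph{regular} if
\begin{enumerate}
\item[(R1)] the numbers $0,k,\sigma_1,\dots,\sigma_m$ are real and distinct, and $k+\sum_{l\ge2}\sigma_l\ne0$,
\item[(R2)] the holomorphic map $(a,c_2,\dots,c_m,\sigma_1)\mapsto(F,F')$ vanishes and is a submersion there,
\item[(R3)] $\vartheta=\sum_j1/(z-a_j)+\sum_l\sigma_l/(z-c_l)$ has a simple zero in $\C$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:config}
Regular configurations exist for all $k,m\ge1$ with $(k,m)\ne(1,1)$.
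\end{lemma}

\begin{proof}
For $k\ge2$ and $m=1$ we use the Costa--Hoffman--Meeks configuration of \cite{T}: $P(z)=\prod_j(z-a_j)=z^k-1$ and $\sigma_1=1-k$. In general $a_jP'(a_j)F_j$ is the value at $a_j$ of $zP''+\sigma_1P'$. This polynomial has degree less than $k$, and it vanishes for our choice. Its derivative in the direction $\dot P=z^i$ is $i(i-k)z^{i-1}$, for $1\le i<k$. Its derivative in $\sigma_1$ is $kz^{k-1}$. These span the polynomials of degree less than $k$, so (R2) holds. Condition (R1) is clear, and $\vartheta=(z^k+k-1)/(z(z^k-1))$ gives (R3).

For $k=1$ and $m=2$ take $a_1=3$, $c_2=2$ and $(\sigma_1,\sigma_2)=(2,-2/3)$. Then (R1) holds and $F_1=F_2'=0$. The Jacobian determinant of $(F_1,F'_2)$ with respect to $(a_1,\sigma_1)$ is $-1/9$. The zeros of $\vartheta$ are the two distinct roots of $7z^2-30z+36$.

Now take a regular configuration and a simple zero $c_*$ of its function $\vartheta$. Add a point $c=c_{m+1}$ with weight $\sigma_{m+1}=\epsilon$. For $\epsilon=0$ the old equations do not involve $c$, and the new one is $\vartheta(c)=0$. So the enlarged map vanishes and is a submersion at $c=c_*$. By the implicit function theorem, (R2) holds at a nearby point for each small real $\epsilon\ne0$. By \eqref{eq:sum}, $\sigma_1(k+\sum_{l\ge2}\sigma_l)$ is real. So $\sigma_1$ is real, and (R1) holds.

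Write the new function as $\vartheta_0+\epsilon/(z-c)$. Since $F'_{m+1}=\vartheta_0(c)=0$, the function $(z-c)\vartheta_0$ has a double zero at $c$. It has no other critical point in a fixed small disc about $c_*$. Hence $(z-c)\vartheta_0=-\epsilon$ has two simple roots there, which gives (R3). The lemma follows by induction on $m$.
\end{proof}

\subsection{The period problem}
Fix a regular configuration $(a^0,c^0,\sigma^0)$. Take the data \eqref{eq:data} with $\alpha=0$ and $c_1=0$, and with $(a,b,r,c,\sigma)$ near $(a^0,\bar a^0,1,c^0,\sigma^0)$. Let $\Gamma_j=\Gamma_j^+-\Gamma_j^-$, a path from $o^+$ to $o^-$. For $1\le j\le k$ and $2\le l\le m$, consider the equations
\begin{gather}
\int_{\Gamma_j}(\overline\omega_1+\omega_2)=0,\quad
\Re\int_{\Gamma_j}\theta=2t\log t,\quad
\Re\oint_{\gamma_j}\theta=0,\quad
\oint_{\gamma'_l}\theta=2\pi i\,t\sigma_l^0,\label{eq:P1}\\
\oint_{\gamma_j}(\overline\omega_1+\omega_2)=0,\qquad
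\oint_{\gamma'_l}(\overline\omega_1+\omega_2)=0.\label{eq:P2}
\end{gather}
Divide them by $1$, $t\log t$, $t$, $t$, $t^2$ and $t^2$, respectively. By \eqref{eq:A} and \eqref{eq:B}, they converge uniformly as $t\to0$, up to constant factors, to
\begin{gather*}
b_j=\bar a_j,\qquad\Re r_j=1,\qquad\Im r_j=0,\qquad\sigma_l=\sigma_l^0,\\
\overline{r_j\vartheta^-[b_j]}+r_j\vartheta^+[a_j]=0,\qquad\sigma_l\vartheta^+[c_l]=0 .
\end{gather*}
The first line determines $b$, $r$ and $\sigma_2,\dots,\sigma_m$. After substitution, the second line reads $F_j=0$ and $\sigma_l^0F'_l=0$. By (R2) and Lemma~\ref{lem:brouwer}, equations \eqref{eq:P1} and \eqref{eq:P2} have a solution for every small $t$, and it tends to the given configuration.

\begin{lemma}
For this solution, $x_0$ and $Y$ in \eqref{eq:rep} are single-valued on $M$.
\end{lemma}

\begin{proof}
The cycles $\gamma_j$, $\gamma'_l$ and $\Gamma_j-\Gamma_1$ generate $H_1(M)$, so only $\gamma'_1$ remains to be checked. The sum of all $\gamma_j$ and $\gamma'_l$ is homologous to a circle about $\infty^+$. There $\omega_2$ is holomorphic, and $\omega_1$ has no residue because $\infty^+$ is its only pole. Hence $Y$ is single-valued.

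Let $\rho_\pm$ and $\rho_l$ be the residues of $\theta$ at $\infty^\pm$ and $c_l$. By \eqref{eq:P1}, the numbers $\rho_2,\dots,\rho_m$ and $\rho_-=\frac1{2\pi i}\sum_j\oint_{\gamma_j}\theta$ are real. We must show that $\rho_1$ is real.

Since $\omega_1$ has no residues, neither has $\omega_2$. So near each end $Y=\overline W_1+W_2$, with $W_i$ a meromorphic primitive of $\omega_i$. The form $d(Y\omega_1)=\overline\omega_1\wedge\omega_1$ is purely imaginary, and so is $\oint\overline W_1\,dW_1$. By Stokes' theorem, the sum of the residues of $W_2\omega_1$ at the ends is real. From $\omega_1\omega_2=\theta^2$, this residue is $\rho_+^2$ at $\infty^+$, $-\rho_-^2$ at $\infty^-$, and $-\rho_l^2$ at $c_l$. Substituting $\rho_+=-\rho_--\sum_l\rho_l$, we obtain
\[
\rho_1\Bigl(\rho_-+\sum_{l\ge2}\rho_l\Bigr)\in\R .
\]
The second factor is real and equals $t\bigl(k+\sum_{l\ge2}\sigma^0_l+o(1)\bigr)\ne0$. So $\rho_1$ is real.
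\end{proof}

\subsection{Completeness and embeddedness}
By Fact~\ref{fact:max} we have a complete maxface of type $(k-1,m+2)$. By Lemma~\ref{lem:ends}, its ends are graphs \eqref{eq:graph}. Normalize $x_0(o^+)=0$, so that $x_0(o^-)=-4t\log t$ by \eqref{eq:P1}.

On $|z|\ge|o|$ we have $\theta=\bigl(-\rho_+/z+O(t|z|^{-2})\bigr)dz$, and $|Y/z|\to1$ at $\infty^+$. Hence $\beta_+=O(t)$. In the same way $\beta_-=-4t\log t+O(t)$. Near $c_l$ we have $x_0=-2\rho_l\log|z-c_l|+O(t)$, and $|(z-c_l)Y|\to t^2|\sigma_l|^2$ at $c_l$. Hence $\beta_l=-4\rho_l\log t+O(t)$. So as $t\to0$, the pairs $\bigl(\rho/t,\ \beta/(-4t\log t)\bigr)$ at $\infty^+$, $\infty^-$ and $c_l$ tend to
\[
\Bigl(-k-\sum_l\sigma_l^0,\ 0\Bigr),\qquad(k,1),\qquad(\sigma_l^0,\sigma_l^0).
\]
These are distinct by (R1). Thus the maxface is embedded for small $t$. Together with Lemma~\ref{lem:config}, this proves Theorem~\ref{thm:all}. \qed

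\section{Proof of Theorem~\ref{thm:cmc}}\label{sec:cmc}

In de Sitter space the curvature adds a linear term to the balancing equations. This term holds any number of necks in equilibrium, even when there are only two ends.

\subsection{The holomorphic data}
Let $k=g+1$ and $m=n-2$. Fix $c_l=l$ and $\sigma_l=k+l$. On the convex set $a_1<\dots<a_k<c_1$, with the last inequality omitted if $m=0$, consider the energy of Stieltjes type
\[
E(a)=\frac12\sum_ja_j^2-2\sum_{i<j}\log(a_j-a_i)-\sum_{j,l}\sigma_l\log(c_l-a_j).
\]
Its Hessian is positive definite, and it tends to $+\infty$ at the boundary and at infinity. So it has a non-degenerate minimum $a^0$.

We take the forms \eqref{eq:data} with \emph{real} parameters $(a,b,r,\alpha)$, where $(a,b,r)$ is near $(a^0,a^0,1)$ and $\alpha$ is bounded. We apply Fact~\ref{fact:cmc} to the data $(-t\omega_1,-t\theta,-t\omega_2)$. Write
\[
f=\begin{pmatrix}u&-tY\\-t\overline Y&v\end{pmatrix},\qquad uv-t^2|Y|^2=-1 .
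\]
Where $u\ne0$, the pair $(u,Y)$ determines $f$. Equation \eqref{eq:ode} becomes
\begin{equation}\label{eq:sys}
\begin{gathered}
du=-2t\Re\bigl(u\theta+t\overline Y\omega_2\bigr),\qquad
dv=2t\Re\bigl(v\theta+tY\omega_1\bigr),\\
dY=u\,\overline\omega_1-v\,\omega_2-tY(\theta-\overline\theta).
\end{gathered}
\end{equation}

\subsection{Reduction by a reflection}
Complex conjugation of $z$ and $w$ defines a reflection $\mu$ of $M$, with $\overline{\mu^*\Psi}=\Psi$. Let $N^\pm$ be the part of $M\cap\Omega^\pm$ in the closed upper half-plane. These two sets are simply connected, and they meet along $k$ semicircles. We choose the paths $\Gamma_j^\pm$ in $N^\pm$. Let $f^\pm\colon N^\pm\to S^3_1$ be the solutions of \eqref{eq:sys} with
\[
(u^+,Y^+)(o^+)=(1,o),\qquad(u^-,Y^-)(o^-)=\bigl(e^{-4t^2\log t},o\bigr).
\]
Let $\Delta_j$ and $\Delta'_l$ be the increments of $\Im Y^+$ along the upper halves of $\gamma_j$ and $\gamma'_l$.

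\begin{lemma}\label{lem:reflect}
Suppose that for all $j$ and $l$,
\begin{equation}\label{eq:close}
\Delta_j=\Delta'_l=0,\qquad\Re Y^+(q_j)=\Re Y^-(q_j),\qquad u^+(q_j)=u^-(q_j)\ne0 .
\end{equation}
Then $f^+$ and $f^-$ extend to a single-valued solution $f\colon M\to S^3_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:sys}, $\Im Y^\pm$ is constant on each real interval of $N^\pm$. So the first condition gives $\Im Y^+=0$ at all real points of $N^+$.

Let $J_0,\dots,J_k$ be the real intervals of $N^-$, from left to right. We have $\Im Y^-=0$ on $J_0$, which contains $o^-$. Suppose that this holds on $J_{j-1}$, whose right endpoint is $q_j$. Then \eqref{eq:close} gives $f^+(q_j)=f^-(q_j)$. By uniqueness, $f^+=f^-$ along the $j$-th semicircle. The other endpoint of this semicircle is a real point of $N^+$ and lies in $J_j$. So $\Im Y^-=0$ on $J_j$.

By induction, $f^+$ and $f^-$ define one solution $f$ on $N^+\cup N^-$, and it is a real matrix on the fixed set of $\mu$. The map $\overline{f\circ\mu}$ solves \eqref{eq:ode} on the other half of $M$ and agrees with $f$ on that set. Again by uniqueness, the two fit together.
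\end{proof}

\subsection{The period problem}
By \eqref{eq:B} and Gronwall's inequality, $u^\pm$, $v^\pm$ and $Y^\pm$ are uniformly bounded on $\Gamma_j^\pm$. Then \eqref{eq:sys} gives $u^\pm=1+O(t^2\log t)$ and $v^\pm=-1+O(t^2\log t)$ there. Integrating $dY$ and $d\log u$, and using \eqref{eq:B} again, we get
\begin{equation}\label{eq:neck}
\begin{aligned}
Y^+(q_j)-Y^-(q_j)&=a_j-b_j+O(t),\\
\log u^-(q_j)-\log u^+(q_j)&=4(r_j-1)\,t^2\log t+O(t^2).
\end{aligned}
\end{equation}

Next consider the part of $N^+$ that lies in $|z|\le|o|$ and outside the $\delta$-discs. There $\omega_1=(1+O(t^2))dz$, $\omega_2=O(t^2)$ and $\theta=t\vartheta^+dz+O(t^3)$. With $L=2\Re\int_o^z\vartheta^+dz$, the system \eqref{eq:sys} gives
\[
u^+=1-t^2L+O(t^4),\qquad v^+=-1+O(t^2),\qquad Y^+=\bar z+O(t^2).
\]
Substituting these back into \eqref{eq:sys}, we obtain
\[
dY^+=\overline\omega_1+\omega_2-t^2\,d(L\bar z)+2t^2\,\overline{z\vartheta^+dz}+O(t^4).
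\]
The function $L\bar z$ is real on the real axis. If a holomorphic form $\omega$ is real on the real axis, the imaginary part of its integral over the upper half of $\gamma_j$ or $\gamma'_l$ is $\frac1{2i}\oint\omega$. So \eqref{eq:A} yields
\begin{equation}\label{eq:force}
\begin{aligned}
\Delta_j&=2\pi t^2r_j\bigl(\vartheta^-[b_j]+\vartheta^+[a_j]-a_j\bigr)+O(t^4),\\
\Delta'_l&=2\pi t^2\bigl(\sigma_l\vartheta^+[c_l]-\sigma_lc_l-\alpha_l\bigr)+O(t^4).
\end{aligned}
\end{equation}

By \eqref{eq:neck} and \eqref{eq:force}, the $3k+m$ real equations \eqref{eq:close} converge uniformly, after rescaling, to
\[
b_j=a_j,\quad r_j=1,\quad\alpha_l=\sigma_l\bigl(\vartheta^+[c_l]-c_l\bigr),\quad\vartheta^-[b_j]+\vartheta^+[a_j]-a_j=0 .
\]
The first three determine $b$, $r$ and $\alpha$. The last then reads $-\partial E/\partial a_j=0$, which has the non-degenerate solution $a^0$. By Lemmas~\ref{lem:brouwer} and \ref{lem:reflect}, for every small $t$ there are parameters, tending to this solution, for which $f$ is single-valued on $M$.

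\subsection{Completeness and embeddedness}
The Hopf differential is
\[
Q=-t(\phi_1\phi_2'-\phi_2\phi_1')\,dz^2=-t(\psi_1\psi_2'-\psi_2\psi_1')\,dw^2 .
\]
At each end it has the form $(\lambda+O(\zeta))\zeta^{-2}d\zeta^2$ in a local coordinate $\zeta$, and $\lambda$ is real because the data are real. By Lemma~\ref{lem:spinor}, as $t\to0$ the numbers $\lambda/t^2$ at $\infty^+$, $\infty^-$ and $c_l$ tend to
\[
k+\sum_l\sigma_l,\qquad k,\qquad\sigma_l=k+l .
\]
So $0<\lambda<1/4$ for small $t$. If $m\ge1$, these limits are distinct. If $m=0$, the two ends have $G(\infty^+)\ne G(\infty^-)$. By Lemma~\ref{lem:cmc-ends} in the appendix, the ends are properly embedded and pairwise disjoint. By Fact~\ref{fact:cmc}, $f$ is a complete embedded \cmcone{} face of type $(k-1,m+2)=(g,n)$. \qed

\appendix
\section{Elliptic ends in de Sitter space}

The ends used above are regular elliptic ends. Their behavior is known (cf.\ \cite{F} and \cite[Section 4]{FRUYY}), and we include a proof of the statement we need.

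\begin{lemma}\label{lem:cmc-ends}
Let $f\colon M\to S^3_1$ solve \eqref{eq:ode}. Suppose that at an end $p$ the form $\Psi$ has a double pole, and that $Q=(\lambda+O(\zeta))\zeta^{-2}d\zeta^2$ with $0<\lambda<1/4$. Then $f$ is an embedding on a punctured neighborhood of $p$, and it diverges at $p$. Two such ends with different pairs $(G(p),\lambda)$ have punctured neighborhoods with disjoint images.
\end{lemma}

\begin{proof}
For $a\in\SL_2\C$, the isometry $X\mapsto aXa^*$ conjugates $\Psi$ by $a$. It changes $G$ by a M\"obius transformation and preserves $Q$. So we may assume $G(p)=\infty$. Then $\omega_2$ has a double pole and $Q=-\omega_2\,d(1/G)$, so $\zeta=1/G$ is a local coordinate. Write $\omega_2=-h(\zeta)\zeta^{-2}d\zeta$, where $h(0)=\lambda$. The equation $dy=\Psi y$ for $y=(y_1,y_2)^T$ becomes
\[
\zeta\frac d{d\zeta}\begin{pmatrix}\zeta y_1\\y_2\end{pmatrix}
=\begin{pmatrix}1-h&h\\-h&h\end{pmatrix}\begin{pmatrix}\zeta y_1\\y_2\end{pmatrix}.
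\]
At $\zeta=0$ the eigenvalues are $(1\pm\nu)/2$, where $\nu=\sqrt{1-4\lambda}\in(0,1)$, and the eigenvectors have no zero entry. So there is a basis of solutions
\[
y_\pm=\zeta^{(1\pm\nu)/2}\bigl(P_\pm(\zeta)/\zeta,\ R_\pm(\zeta)\bigr)^T,
\]
with $P_\pm$ and $R_\pm$ holomorphic and non-zero at $0$.

The map $f$ is a constant non-degenerate Hermitian combination of the four products $y_\pm y_\pm^*$ and $y_\pm y_\mp^*$. Going around $p$ multiplies $y_+y_-^*$ by $e^{2\pi i\nu}\ne1$. Since $f$ is single-valued,
\[
f=h_-\,y_-y_-^*+h_+\,y_+y_+^*\qquad(h_\pm\in\R\setminus\{0\}).
\]
Thus $|f_{11}|$, $|f_{12}|$ and $|f_{22}|$ are asymptotic to positive multiples of $|\zeta|^{-1-\nu}$, $|\zeta|^{-\nu}$ and $|\zeta|^{1-\nu}$. In particular $f$ diverges. Moreover
\[
W:=f_{22}/f_{12}=c\,\zeta(1+\epsilon(\zeta)),\qquad c\ne0,
\]
where $\epsilon$ and $|\zeta|\,|d\epsilon|$ tend to $0$. So $W$ extends to a $C^1$ local diffeomorphism at $\zeta=0$, and $f$ is an embedding near $p$.

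The line $\R f$ converges to $\R\operatorname{diag}(1,0)$. Undoing the isometry, the limit is $\R\xi\xi^*$, where $\xi\in\C^2$ represents $G(p)\in\C\cup\{\infty\}$. This separates ends with different values of $G$. Two ends with the same value of $G$ can be normalized by the same isometry. On each of them $|f_{22}|$ is asymptotic to a positive multiple of $|W|^{1-\nu}$ as $W\to0$. This separates ends with different values of $\lambda$.
\end{proof}

\end{document}
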